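# Sharp deletion rates for the random-order prophet inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Paes Leme, Pál, Schneider and Sivan proved that deleting $\tilde O(\varepsilon^{-3})$ variables from any random-order prophet instance brings its competitive ratio to at least $\beta-\varepsilon$, where $\beta\approx0.745$ is the i.i.d. constant. We prove that $\Theta(\varepsilon^{-1/2})$ deletions are necessary and sufficient. We also settle the two companion problems. If only the prophet loses the deleted variables, the answer is $\Theta(\log(1/\varepsilon))$. If nothing is deleted but every distribution is repeated, $\Theta(1/\varepsilon)$ copies are necessary and sufficient.

## 1. Introduction

An *instance* $X=(X_i)$ is a finite family of independent, nonnegative, integrable random variables with known distributions. The variables arrive in uniformly random order. A gambler sees the identity and value of each arrival and may irrevocably accept one. Let $\mathrm{OPT}(X)$ be the gambler's optimal expected reward, and let $M(X)=\mathbb E\max_iX_i$. Write $X'\subseteq_kX$ if $X'$ is obtained from $X$ by deleting at most $k$ variables, chosen before any value is seen. An instance is *$m$-frequent* if each of its distributions occurs at least $m$ times.

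For i.i.d. variables, the worst-case value of $\mathrm{OPT}/M$ is the constant $\beta=0.7454\ldots$ defined by

$$\int_0^1\frac{dy}{\beta^{-1}-1+y(1-\ln y)}=1. \tag{1}$$

This is due to Hill and Kertz [HK], Kertz [K], and Correa et al. [CFHOV].

### Previous results

For general instances the worst-case ratio is strictly smaller than $\beta$ [CSZ]. It lies between $0.688$ [CHLT] and $0.7235$ [GMS]. Liu et al. [LPPSS, Theorems 4.1, 4.2 and 4.4] gave three ways to recover the ratio $\beta-\varepsilon$, listed below. The first is their main theorem. The third improved a $0.738$ guarantee of Abolhassani et al. [AEEHKL].

| Resource needed for ratio $\beta-\varepsilon$ | [LPPSS] | This paper |
|---|---|---|
| Deletions from the instance | $O(\varepsilon^{-3}\log\frac1\varepsilon)$ | $\Theta(\varepsilon^{-1/2})$ |
| Deletions for the prophet only | $O(\varepsilon^{-2}\log\frac1\varepsilon)$ | $\Theta(\log\frac1\varepsilon)$ |
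| Copies of each distribution | $O(\varepsilon^{-2}\log\frac1\varepsilon)$ | $\Theta(\varepsilon^{-1})$ |

To my knowledge, the bounds of [LPPSS] were the best known, and no lower bound growing with $1/\varepsilon$ was known for any of the three problems. Peng and Tang [PT] recently obtained the ratio $0.74500001$ without deletions, but in their model the gambler chooses the order.

### New results

Below, $C,c>0$ are absolute constants and $k,m\ge1$ are arbitrary integers.

**Theorem 1 (main theorem).**

- (a) Every instance $X$ with $M(X)>0$ has a subinstance $X'\subseteq_kX$ with $M(X')>0$ and $\mathrm{OPT}(X')\ge(\beta-C/k^2)\,M(X')$.
- (b) There is an instance $X$ such that $\mathrm{OPT}(X')<(\beta-c/k^2)\,M(X')$ for every $X'\subseteq_kX$.

**Theorem 2.**

- (a) Every instance $X$ has a subinstance $X'\subseteq_kX$ with $\mathrm{OPT}(X)\ge\beta(1-e^{-k})\,M(X')$.
- (b) There is an instance $X$ such that $\mathrm{OPT}(X)<(\beta-e^{-Ck})\,M(X')$ for every $X'\subseteq_kX$.

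**Theorem 3.**

- (a) Every $m$-frequent instance satisfies $\mathrm{OPT}\ge\beta\frac m{m+1}M$.
- (b) Some $m$-frequent instance satisfies $\mathrm{OPT}<(\beta-c/m)\,M$.

Parts (b) hold even if the gambler is told the random order in advance. They show that no fixed number of deletions or copies gives exactly $\beta$.

Parts (a) are constructive. For finitely supported distributions, the subinstances and policies can be computed with polynomially many arithmetic operations and evaluations of $\exp$ and $\ln$.

### Method

We compare an instance with a Poisson process of the same mean intensity. This gives $\mathrm{OPT}-\beta M\ge J-\beta\Delta$, where $J\ge0$ is the slack in the Poisson prophet inequality and $\Delta\ge0$ is the error of the Poisson approximation.

An exact formula for $J$ shows that an instance with small slack is close to a rescaling of Kertz's extremal instance. We then prove that deletions cannot move far within this family of rescalings. On the other hand, one deletion can always change a suitable potential by $\Omega(\Delta)$. Together, these facts force $J\ge\beta\Delta$ or $\Delta=O(M/k^2)$ within $k$ greedy deletions.

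Integrals without limits are over $(0,\infty)$. We use the function

$$\varphi(t)=e^{-t}-1+t\ \ge\ \tfrac13\min(|t|,t^2)\qquad(t\in\mathbb R).$$

## 2. A Poisson benchmark

For an instance $X$, define

$$p_i(x)=\Pr[X_i>x],\quad w=\sum_ip_i,\quad g(x)=\int_x^\infty w,\quad F=\prod_i(1-p_i),\quad G=e^{-w}.$$

Then $M=\int(1-F)$. Put

$$P=\int(1-G),\qquad \Phi=\int(1-\sqrt G),\qquad \Delta=M-P.$$

For $p\in[0,1]$ we have $e^{-p}(1-p^2)\le1-p\le e^{-p}$. Also $1-F\le\min(1,w)\le3(1-e^{-w/2})$. Hence

$$0\le\Delta\le\int G\sum_ip_i^2,\qquad M/3\le\Phi\le P\le M. \tag{2}$$

For $t>0$, let $\xi(t)=\min\{x\ge0:w(x)\le t\}$. The minimum exists because $w$ is right-continuous and decreases to $0$.

Suppose $M>0$. The function $g$ is Lipschitz and decreases to $0$, so $1/g$ has infinite integral over $\{g>0\}$. We can therefore define $V>0$, the *scale* $\theta>0$, and the *slack* $J$ by

$$\int_0^V\frac{dx}{g(x)}=1,\qquad \theta=g(V),\qquad J=V-\beta P.$$

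Multiplying all variables by $\lambda>0$ multiplies each of $M,P,\Phi,\Delta,V,\theta,J$ by $\lambda$.

The number $V$ is the classical optimal stopping value for Poisson arrivals; see [A]. The next lemma attains it using the timestamps of [EHKS] and the exponential damping of [LS, CHLT].

**Lemma 4.** $\mathrm{OPT}\ge V=\beta M+J-\beta\Delta$.

*Proof.* By sampling and sorting timestamps, the gambler may assume that the variables arrive at independent uniform times in $[0,1]$. Define $r(t)$ by $\int_0^{r(t)}dx/g=1-t$. Then $r(0)=V$, $r(1)=0$ and $r'=-g(r)$. Let $Q_i(t)=\int_0^tp_i(r(s))\,ds$ and $Q=\sum_iQ_i$.

If $X_i$ arrives at time $t$ and exceeds $r(t)$, declare it *active* with probability $e^{-Q_i(t)}$. Accept the first active variable.

Variable $i$ becomes active before time $t$ with probability $\int_0^tQ_i'e^{-Q_i}=1-e^{-Q_i(t)}$, independently over $i$. The expected reward is therefore

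$$\int_0^1\big(g(r)+r\,w(r)\big)e^{-Q}\,dt=-\int_0^1(re^{-Q})'\,dt=V.\qquad\square$$

## 3. An exact formula for the slack

### The extremal profile

For $y\in[0,1]$, put

$$\Sigma(y)=1-\beta+\beta y(1-\ln y),\qquad Z(y)=\beta\int_0^y\frac{ds}{\Sigma(s)^2},\qquad H(y)=\beta\int_0^y\frac{s\,\Sigma'(s)}{\Sigma(s)^2}\,ds.$$

Since $\Sigma'(y)=\beta\ln(1/y)$, the function $\Sigma$ increases strictly from $1-\beta>1/4$ to $1$. Equation (1) says that $\beta\int_0^1dy/\Sigma=1$. Integration by parts and the bounds on $\Sigma$ give

$$H(1)=1-\beta,\qquad H(y)\ge\beta^2y^2/4,\qquad \beta y\le Z(y)\le16\beta y. \tag{3}$$

Let $b=Z(1)$. Define $K=Z^{-1}$ on $[0,b]$ and $K=1$ on $[b,\infty)$. On $[0,b]$ we have $K'=\Sigma(K)^2/\beta$. So $K$ is strictly convex there, with $K(0)=0$ and $K'(0)>0$. Up to scaling, $K$ is the limiting distribution of the maximum in the worst-case i.i.d. instances of [K] and [LPPSS, §3.5].

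Put $w_*=-\ln K$ and $g_*(x)=1+\int_x^\infty w_*$. Then

$$g_*=\frac1{\Sigma(K)},\qquad \int_0^b\frac{dx}{g_*}=1,\qquad b=\beta\Big(1+\int(1-K)\Big). \tag{4}$$

For the first identity, both sides equal $1$ at $b$ and have derivative $-w_*$. The second follows by substituting $x=Z(y)$. The same substitution gives $\beta\int_0^bKw_*=H(1)$. Integrating $1-\Sigma(K)=\beta(1-K)-\beta Kw_*$ over $[0,b]$ then gives the third.

### The formula

Take an instance with $\theta=1$, and let $S=1/g$ on $[0,V]$. This function is Lipschitz and strictly increasing, and

$$S'=wS^2\ \text{ a.e.},\qquad S(V)=1,\qquad \int_0^VS=1.$$

Define a continuous nondecreasing function $y$ by

$$y(x)=\Sigma^{-1}\big(\max\{S(x),1-\beta\}\big)\ \text{ for }x\le V,\qquad y(x)=1\ \text{ for }x>V.$$

Let $B=G-y+y\ln y+yw$. Where $y=0$ we have $B=G$. Where $y>0$, write $u=\ln(1/y)$ and $d=w-u$. Then $B=y\varphi(d)$ and $B-(\sqrt G-\sqrt y)^2=2y\varphi(d/2)$. Thus, everywhere,

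$$B\ge(\sqrt G-\sqrt y)^2. \tag{5}$$

**Lemma 5.** If $\theta=1$, then

$$J=\beta\int B+\int_0^V(1-\beta-S)^+\,dx+H(y(0)).$$

*Proof.* On $[0,V]$,

$$1-S=1-\Sigma(y)+(1-\beta-S)^+=\beta(1-G+B)-\beta yw+(1-\beta-S)^+.$$

Since $w\,dx=dS/S^2$, and $S=\Sigma(y)$ wherever $y>0$, we have $\beta\int_0^Vyw=H(1)-H(y(0))$. Integrating over $[0,V]$ and using $H(1)=1-\beta$ gives

$$V=\beta+\beta\int_0^V(1-G+B)+\int_0^V(1-\beta-S)^++H(y(0)).$$

On $(V,\infty)$ we have $1-G+B=w$, whose integral there is $\theta=1$. So the first two terms on the right sum to $\beta P+\beta\int B$. $\square$

In particular $J\ge0$, which is Allaart's Poisson prophet inequality [A]. When $\theta=1$, the lemma also gives $J\ge(1-\beta)V-1$, and $S\le1$ gives $V\ge1$. By scaling, every instance with $M>0$ satisfies

$$M\ge\mathrm{OPT}\ge V\ge\beta P,\qquad V/4-J\le\theta\le V. \tag{6}$$

**Proof of Theorem 3(a).** In an $m$-frequent instance, $p_i\le w/m$ for all $i$. By (2) and the inequality $w^2\le e^w-1$,

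$$\Delta\le\frac1m\int w^2e^{-w}\le P/m.$$

Hence $P\ge\frac m{m+1}M$, and (6) applies. $\square$

**Proof of Theorem 2(a).** Let $q_i=p_i(\xi(k))$, so that $\sum_i q_i\le k$. We use systematic sampling. Lay half-open intervals of lengths $q_i$ end to end in $[0,k)$. Take $U$ uniform in $[0,1)$, and delete the variables whose intervals meet $U+\mathbb Z$. This deletes at most $k$ variables, and it deletes $X_i$ with probability $q_i$.

Let $X'$ be the resulting random subinstance and $F_{X'}$ the distribution function of its maximum. For $x\ge\xi(k)$ we have $p_i(x)\le q_i$. Since $(1-p)\ln(1-p)\ge-p$,

$$\mathbb E\ln F_{X'}(x)=\sum_{i:\,q_i<1}(1-q_i)\ln(1-p_i(x))\ge-w(x).$$

By Jensen's inequality, $1-G(x)\ge\mathbb E[1-F_{X'}(x)]$ for these $x$. For $x<\xi(k)$ we have $1-G(x)\ge1-e^{-k}$. Therefore $P\ge(1-e^{-k})\,\mathbb E M(X')$. Choose the outcome with the smallest $M(X')$ and apply (6). $\square$

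## 4. Stability and rigidity

Let $\Phi_*=\frac12+\int(1-\sqrt K)$.

**Lemma 6 (stability).** Suppose $\theta=1$ and $J\le\delta^2$, where $0<\delta\le1/16$. Then, with absolute implied constants,

$$\int_0^b|\sqrt G-\sqrt K|=O(\delta),\qquad |\Phi-\Phi_*|=O(\delta).$$

*Proof.* By Lemma 5, (3) and (6),

$$\int B\le2\delta^2,\qquad \int_0^V(1-\beta-S)^+\le\delta^2,\qquad y(0)=O(\delta),\qquad V\le5. \tag{7}$$

We will show that

$$\int|\sqrt y-\sqrt K|=O(\delta). \tag{8}$$

This suffices. By (5), (7) and Cauchy–Schwarz, $\int_0^{\max(b,V)}|\sqrt G-\sqrt y|=O(\delta)$. With (8), this gives the first claim and also

$$\int_0^V(1-\sqrt G)=\int(1-\sqrt K)+O(\delta).$$

On $(V,\infty)$ we have $1-\sqrt G=w/2-\varphi(w/2)$ and $0\le\varphi(w/2)\le\varphi(w)=B$. So that range contributes $\frac12+O(\delta^2)$ to $\Phi$, which gives the second claim.

*Step 1: reducing (8) to a derivative estimate.* Let $z(x)=Z(y(x))$, so that $y=K(z)$. The function $z$ is continuous and monotone. It is locally Lipschitz on the interval where $0<y<1$ and constant on either side of that interval. Hence it is absolutely continuous. Differentiating $\Sigma(y)=S$ gives

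$$z'=w/u\quad\text{a.e. on }\{0<y<1\}.$$

For $t\in(0,1)$, let $x_t$ be the length of the initial interval $\{\sqrt y<t\}$. The corresponding length for $K$ is $Z(t^2)$. So the left side of (8) equals $\int_0^1|x_t-Z(t^2)|\,dt$.

If $x_t>0$, then $Z(t^2)=z(x_t)$. If $x_t=0$, then $Z(t^2)\le z(0)$. In both cases $|x_t-Z(t^2)|\le z(0)+\int_0^{x_t}|z'-1|$. Integrating over $t$ gives

$$\int|\sqrt y-\sqrt K|\le z(0)+\int_0^V(1-\sqrt y)\,|z'-1|\,dx. \tag{9}$$

Here $z(0)=O(\delta)$ by (3) and (7). We split the last integral into two ranges.

*Step 2: the range $I=\{x\in[0,V):y(x)\le\delta\}$.* Its contribution to (9) is at most $Z(\delta)+|I|$, so we need $|I|=O(\delta)$.

By (7), the points with $S\le1-\beta-\delta$ have measure at most $\delta$. The points of $I$ with $G\ge4\delta$ satisfy $B\ge\delta$ by (5), so they have measure at most $2\delta$.

At every other point of $I$,

$$1-\beta-\delta<S\le\Sigma(\delta),\qquad w\ge\ln\frac1{4\delta}\ge\frac12\ln\frac1\delta.$$

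On this set, $S'=wS^2=\Omega(\ln(1/\delta))$, while the increasing function $S$ takes values in an interval of length $O(\delta\ln(1/\delta))$. So this set also has measure $O(\delta)$.

*Step 3: the range $\delta<y<1$.* Here

$$(1-\sqrt y)\,|z'-1|=\frac{1-e^{-u/2}}u\,|d|\le\frac{2|d|}{1+u},\qquad B\ge\frac y3\min(|d|,d^2).$$

Where $|d|>1$ we have $|d|\le3B/\delta$, so these points contribute $O(\delta)$. Let $I'$ be the rest of the range. By Cauchy–Schwarz,

$$\int_{I'}\frac{|d|}{1+u}\,dx\le\Big(3\int B\Big)^{1/2}\Big(\int_{I'}\frac{dx}{y(1+u)^2}\Big)^{1/2}.$$

It remains to bound the last integral by a constant. The points with $u\le2$ contribute at most $e^2V$. At points of $I'$ with $u>2$, we have $z'=w/u\ge1/2$, and so $y'=K'(z)z'\ge1/32$. These points contribute at most

$$32\int_0^1\frac{dy}{y(1+\ln(1/y))^2}=32.$$

This proves (8). $\square$

Lemma 6 determines a near-extremal instance only up to its scale. The next lemma shows that deletions cannot substantially reduce the scale while keeping the instance near-extremal. The reason is that a deletion subtracts a *nonincreasing* function from $w$.

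**Lemma 7 (rigidity).** For each $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. Let $\tilde X$ be a subinstance of $X$ with $\eta\le M(\tilde X)\le M(X)\le1$. If $\delta>0$ and $J(X),J(\tilde X)\le\delta^2$, then

$$\Phi(X)-\Phi(\tilde X)\le C_\eta\,\delta.$$

*Proof.* Implied constants in this proof depend only on $\eta$. Since $\Phi\le1$, we may assume that $\delta$ is sufficiently small in terms of $\eta$. By (2) and (6), both scales then lie in $[\eta/20,1]$.

Put $\lambda_0=20/\eta$. Rescale both instances by the same bounded factor so that $\theta(X)=1$ and $\theta(\tilde X)=1/\lambda$, where $1/\lambda_0\le\lambda\le\lambda_0$. Lemma 6, applied to $X$ and to $\lambda\tilde X$, gives

$$\Phi(X)-\Phi(\tilde X)=(1-1/\lambda)\,\Phi_*+O(\delta).$$

So we may assume $\lambda>1$, and it suffices to show that $\ln\lambda=O(\delta)$. Write $\tilde w,\tilde G$ for the functions associated with $\tilde X$. Lemma 6 also gives

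$$\int_0^{b/\lambda_0}\Big(\big|\sqrt{G(x)}-\sqrt{K(x)}\big|+\big|\sqrt{\tilde G(x)}-\sqrt{K(\lambda x)}\big|\Big)\,dx=O(\delta). \tag{10}$$

Consider the continuous function $\kappa(x)=xK'(x)/K(x)$ on $(0,b]$. Strict convexity gives $\kappa>1$, and $K'(0)>0$ gives $\kappa(0+)=1$. Hence there are $\alpha>0$ and $0<a<b/(2\lambda_0)$, depending only on $\eta$, such that

$$\kappa\ge1+2\alpha\ \text{ on }[b/(2\lambda_0),b],\qquad \kappa\le1+\alpha\ \text{ on }(0,\lambda_0a].$$

By averaging, there are points $x_1\in[a/2,a]$ and $x_2\in[b/(2\lambda_0),b/\lambda_0]$ at which the integrand of (10) is $O(\delta)$. Since $K\ge K(a/2)>0$ at the points involved and $\delta$ is small, we may take logarithms:

$$(w-\tilde w)(x_j)=\ln\frac{K(\lambda x_j)}{K(x_j)}+O(\delta)=\int_{x_j}^{\lambda x_j}\kappa(x)\frac{dx}x+O(\delta)\qquad(j=1,2).$$

The function $w-\tilde w$ is the sum of the tail probabilities of the deleted variables, so it is nonincreasing. Since $x_1<x_2$,

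$$(1+2\alpha)\ln\lambda\le(1+\alpha)\ln\lambda+O(\delta).$$

Thus $\ln\lambda=O(\delta)$. $\square$

## 5. Greedy deletion

Write $X_{-i}$ for the instance $X$ with $X_i$ deleted.

**Lemma 8.** For every nonempty instance,

$$\Delta(X)\le4\max_i\big(\Phi(X)-\Phi(X_{-i})\big)\le2\max_i\mathbb EX_i.$$

*Proof.* Put $\pi_i=\frac12\int e^{-t/2}p_i(\xi(t))\,dt$. Then $\sum_i\pi_i\le\frac12\int te^{-t/2}\,dt=2$.

If $t>w(x)$, then $\xi(t)\le x$. Restricting the integral to these $t$ shows that $\pi_i\ge\sqrt{G(x)}\,p_i(x)$ for every $x$. Moreover,

$$\Phi(X)-\Phi(X_{-i})=\int\sqrt G\,(e^{p_i/2}-1)\ge\frac12\int\sqrt G\,p_i.$$

By (2), $\Delta\le\sum_i\pi_i\int\sqrt G\,p_i$, which gives the first inequality. The second holds because $t\mapsto e^{-t/2}$ is $\frac12$-Lipschitz on $[0,\infty)$. $\square$

**Proof of Theorem 1(a).** Normalize so that $M(X)=1$. Let $X^0=X$, and obtain $X^{j+1}$ from $X^j$ by deleting the variable whose removal decreases $\Phi$ the most. An empty instance is left unchanged. Write $M_j,\Phi_j,\Delta_j,J_j$ for the quantities associated with $X^j$, for $0\le j\le k$. Let $\mu=\max_i\mathbb EX_i$.

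*Step 1: two easy cases.* Suppose $M_k\le\mu/3$. Following an idea of [LPPSS], restore a variable of mean $\mu$ to $X^k$ and always accept that variable. The resulting ratio is at least $\mu/(\mu+\mu/3)=3/4>\beta$.

If instead $M_k>\mu/3$ and $J_j\ge\beta\Delta_j$ for some $j$, then $X^j$ has ratio at least $\beta$ by Lemma 4. So assume from now on that

$$M_k>\mu/3,\qquad J_j<\Delta_j\quad(0\le j\le k).$$

*Step 2: $M_k\ge\eta$ for an absolute constant $\eta>0$.* This is clear if $M_k\ge1/4$ or $\mu\ge1/8$. Otherwise, let $j$ be the first index with $M_j<1/4$. One deletion lowers $M$ by at most $\mu$, so $M_j\ge1/8$. By Lemma 8, $J_0,J_j\le2\mu$. Now (2) and Lemma 7 give

$$\tfrac13-\tfrac14\le\Phi_0-\Phi_j\le C_{1/8}\sqrt{2\mu}.$$

So $\mu$ is bounded below by a positive absolute constant, and hence so is $M_k$.

*Step 3: some $\Delta_i$ is $O(k^{-2})$.* Put $a_j=\sqrt{\Delta_j}\in(0,1]$. For $0\le j<l\le k$, Lemmas 8 and 7 give

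$$\sum_{i=j}^{l-1}a_i^2\le4(\Phi_j-\Phi_l)\le4C_\eta\max(a_j,a_l). \tag{11}$$

Let $A=\max(1,36C_\eta)$. We claim that every block of $3^r$ consecutive indices in $\{0,\dots,k\}$ contains an index $i$ with $a_i\le A\,3^{-r}$.

This is clear for $r=0$. For $r\ge1$, induction gives an index $j$ in the first third of the block and an index $l$ in the last third with $a_j,a_l\le A\,3^{1-r}$. The sum in (11) includes the whole middle third. So some $i$ in the middle third satisfies

$$a_i^2\le\frac{4C_\eta A\,3^{1-r}}{3^{r-1}}=36C_\eta A\,9^{-r}\le A^2\,9^{-r}.$$

This proves the claim.

Take the largest $r$ with $3^r\le k+1$. We obtain an index $i\le k$ with $\Delta_i\le9A^2/k^2$. By (6) and $M_i\ge\eta$,

$$\mathrm{OPT}(X^i)\ge\beta(M_i-\Delta_i)\ge\Big(\beta-\frac{9A^2}{\eta k^2}\Big)M_i.\qquad\square$$

The algorithm does not need to know any of these constants. It computes the greedy sequence and tests whether $M_k\le\mu/3$. If the test fails, it runs the policy of Lemma 4 on the $X^j$ with the largest ratio $V/M$. For finitely supported distributions, $w$ is a step function and $g$ is piecewise linear, so all the required integrals have closed forms.

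## 6. Matching hard instances

We keep the distribution of the maximum in Kertz's extremal instance, but let finitely many variables carry a part of its lower tail. This leaves the prophet's reward unchanged and lowers the gambler's.

### Construction

For an integer $\ell\ge1$, put

$$\psi_\ell=\min\{1,(w_*-\ell)^+\},\qquad \sigma_\ell=Z(e^{-\ell}).$$

The function $\psi_\ell$ is nonincreasing and vanishes on $[\sigma_\ell,\infty)$. It equals $1$ on $(0,\sigma_\ell/3]$, because concavity of $Z$ gives $\sigma_{\ell+1}\ge\sigma_\ell/e$.

Let $\omega(t)=\int_0^tw_*$, which tends to $0$ as $t\to0$. Set $c_0=10^{-4}$, and fix an absolute constant $L$ such that

$$2\big(\omega(\sigma_\ell)+\sigma_\ell\big)\le\tfrac1{6912}-c_0\qquad\text{for all }\ell\ge L. \tag{12}$$

Choose a finite set $\mathcal L$ of integer *levels* $\ell\ge L$, and a positive integer $m_\ell$ for each. The function $w_0=w_*-\sum_{\ell\in\mathcal L}\psi_\ell$ is nonnegative. It is also nonincreasing, being a nondecreasing function of $w_*$. For a large integer $N$, the instance $X$ consists of two kinds of variables.

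- **Special variables.** For each $\ell\in\mathcal L$ there are $m_\ell$ variables with distribution function $e^{-f_i}$, where $f_i=\psi_\ell/m_\ell$. Write $\ell(i)$ for the level of such a variable.
- **Background variables.** There are $N$ of these, with $f_i=w_0/N$. Each is the maximum of two independent variables. The first has distribution function $e^{-f_i}$. The second equals $N$ with probability $N^{-2}$ and is $0$ otherwise.

Thus $\sum_if_i=w_*$. For a set $R$ of special variables, write $f_R=\sum_{i\in R}f_i$.

**Proposition 9.** Fix $\mathcal L$, $(m_\ell)$ and $k$. Let $X'$ be obtained from $X$ by deleting a set $R$ of special variables and at most $k$ background variables. As $N\to\infty$, uniformly over these choices,

$$\beta M(X')=b-\beta\int K(e^{f_R}-1)+o(1), \tag{13}$$

$$\mathrm{OPT}(X')\le b-\beta\int Kf_R-c_0\sum_{i\text{ special},\ i\notin R}\frac{\sigma_{\ell(i)}^2}{m_{\ell(i)}^2}+o(1). \tag{14}$$

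The bound (14) holds even if the order is revealed in advance.

*Proof.* Up to symmetry, the number of choices of $X'$ is bounded independently of $N$, so uniformity is automatic.

On $(0,b)$, the distribution function of the maximum of $X'$ tends to $Ke^{f_R}$. If $N'$ background variables remain, the range $[b,N)$ contributes $(N-b)\big(1-(1-N^{-2})^{N'}\big)\to1$ to $M(X')$. Now (13) follows from (4).

For (14), we may assume that no background variable is deleted, since the gambler can ignore variables. As in [BC], we reveal the order to the gambler. From now on, sums over $i$ run over the variables outside $R$.

*Step 1: backward induction.* Let $\nu_i=1/N$ for background variables and $\nu_i=0$ for special variables. Define

$$h_i(v)=\nu_i+\int_v^\infty f_i,\qquad e_i(v)=\nu_i+\int_v^\infty(1-e^{-f_i}),\qquad T_i(v)=v+e_i(v).$$

Then $0\le e_i\le h_i$. The map $T_i$ is nondecreasing and $1$-Lipschitz, and $\mathbb E\max(X_i,v)\le T_i(v)$.

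Take independent uniform times $s_i\in[0,1]$, representing the reversed arrival order. Let $v(s)$ be the result of applying to $0$ the maps $T_i$ with $s_i<s$, in increasing order of $s_i$. Backward induction gives

$$\mathrm{OPT}(X')\le\mathbb E\,v(1).$$

Define $v^i(s)$ in the same way, but omitting $T_i$. The process $v^i$ is independent of $s_i$, and

$$0\le v(s)-v^i(s)\le h_i(0)\,\mathbf 1\{s_i<s\}. \tag{15}$$

*Step 2: a change of coordinates.* Let $h_R(v)=\int_v^\infty f_R$, and put

$$\gamma=\sum_ih_i=g_*-h_R,\qquad \tau(v)=\int_0^v\frac{dx}{\gamma(x)}.$$

We have $1\le\gamma\le4$, $0\le-\gamma'\le w_*$ and $\gamma(b)=1$. So $\tau$ is convex with $\tau'(b)=1$, which gives $v\le b+\tau(v)-\tau(b)$ for all $v\ge 0$.

By (4), $g_*^{-2}=\beta K'$ on $(0,b)$. Integrating by parts,

$$\tau(b)\ge\int_0^b\Big(\frac1{g_*}+\frac{h_R}{g_*^2}\Big)=1+\beta\int Kf_R.$$

Consequently

$$\mathrm{OPT}(X')\le b-\beta\int Kf_R+\big(\mathbb E\,\tau(v(1))-1\big). \tag{16}$$

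*Step 3: splitting the error among the variables.* Write $\tau(v(1))$ as the sum of its jumps, and use the independence of $v^i$ and $s_i$. Since $\sum_ih_i/\gamma=1$, we get

$$\mathbb E\,\tau(v(1))-1=\sum_i\int_0^1\mathbb E\,D_i(s)\,ds, \tag{17}$$

where, writing $a=v^i(s)$ and $v=v(s)$,

$$D_i(s)=\tau(T_i(a))-\tau(a)-\frac{h_i(v)}{\gamma(v)}.$$

Because $\gamma$ is nonincreasing and $v\ge a$,

$$D_i(s)\le\frac{e_i(a)}{\gamma(a+h_i(0))}-\frac{h_i(v)}{\gamma(a)}.$$

The bounds on $\gamma$ and $\gamma'$, together with $h_i(a)-h_i(v)=\int_a^vf_i$, now give

$$D_i(s)\le h_i(a)\int_a^{a+h_i(0)}w_*\;+\;\int_a^vf_i\;-\;\tfrac14\big(h_i(a)-e_i(a)\big). \tag{18}$$

For a background variable, $h_i\le4/N$ and $f_i\le w_*/N$. So $D_i(s)\le5\omega(4/N)/N$ by (15) and (18). The background variables together therefore contribute at most $o(1)$ to (17).

*Step 4: a special variable.* Write $\sigma=\sigma_{\ell(i)}$ and $m=m_{\ell(i)}$. Then $f_i\le1/m$ and $h_i\le\sigma/m$, and both vanish on $[\sigma,\infty)$.

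Each background map adds at least $1/N$. By the law of large numbers, $\Pr[a\ge s/2]\to1$ for every $s>0$. On the event $a\ge s/2$, the first two terms of (18) sum to at most

$$\mathbf 1\{s<2\sigma\}\Big(\frac{\sigma^2}{m^2}\,w_*(s/2)+\frac\sigma{m^2}\,\mathbf 1\{s_i<s\}\Big).$$

Both terms are always bounded independently of $N$ and $s$, so the complementary event contributes $o(1)$ to (17). The total contribution of these two terms is therefore at most

$$2\big(\omega(\sigma)+\sigma\big)\frac{\sigma^2}{m^2}+o(1).$$

For the last term of (18), note that $\mathbb Ea\le s\sum_jh_j(0)\le4s$. If $s\le\sigma/48$, Markov's inequality gives $a\le\sigma/6$ with probability at least $1/2$. On that event,

$$h_i(a)-e_i(a)=\int_a^\infty\varphi(f_i)\ge\frac\sigma6\,\varphi(1/m)\ge\frac\sigma{18m^2}.$$

The last term is never positive, so its contribution to (17) is at most

$$-\frac14\cdot\frac\sigma{48}\cdot\frac12\cdot\frac\sigma{18m^2}=-\frac{\sigma^2}{6912\,m^2}.$$

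By (12), variable $i$ contributes at most $-c_0\sigma^2/m^2+o(1)$ in total. The number of special variables is fixed, so (16) and (17) give (14). $\square$

### Proofs of parts (b)

In each proof, $N$ is taken sufficiently large after all other parameters have been fixed. By (3) and (13), we then have $0<M(X')\le17$ for every $X'\subseteq_kX$. So it suffices to prove additive gaps of the stated order.

**Proof of Theorem 3(b).** Take $\mathcal L=\{L\}$, $m_L=m$ and $N\ge m$. The instance is $m$-frequent. Proposition 9 with no deletions gives

$$\mathrm{OPT}(X)-\beta M(X)\le-c_0\sigma_L^2/m+o(1).\qquad\square$$

**Proof of Theorem 1(b).** Take $\mathcal L=\{L\}$ and $m_L=m=A_0k^2$, where $A_0\ge\max\{2,4/(c_0\sigma_L)\}$ is a fixed integer.

Let $X'\subseteq_kX$. At least $m/2$ special variables remain. Also $f_R\le k/m\le1$, and $f_R$ vanishes beyond $\sigma_L$. Subtract (13) from (14) and use $e^t-1-t\le t^2$ on $[0,1]$. The terms linear in $f_R$ cancel, leaving

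$$\mathrm{OPT}(X')-\beta M(X')\le\sigma_L\frac{k^2}{m^2}-\frac{c_0\sigma_L^2}{2m}+o(1)\le-\frac{c_0\sigma_L^2}{4A_0k^2}+o(1).\qquad\square$$

**Proof of Theorem 2(b).** Let $q=4k/c_0$, which is an integer. Take

$$\mathcal L=\{L+1,\dots,L+q\},\qquad \sigma=\sigma_{L+q},\qquad m_\ell=k\big\lceil(\sigma_\ell/\sigma)^2\big\rceil.$$

Every level satisfies $\sigma^2/(2k)\le\sigma_\ell^2/m_\ell\le\sigma^2/k$. Applying (14) with no deletions gives

$$\mathrm{OPT}(X)\le b-c_0q\,\frac{\sigma^2}{2k}+o(1)=b-2\sigma^2+o(1).$$

Now let $X'\subseteq_kX$. Since $|R|\le k$ and every $m_\ell\ge k$, we have $f_R\le1$. Using $\beta K(x)\le x$,

$$\beta\int K(e^{f_R}-1)\le2\int xf_R(x)\,dx\le k\max_{\ell\in\mathcal L}\frac{\sigma_\ell^2}{m_\ell}\le\sigma^2.$$

By (13), $\mathrm{OPT}(X)-\beta M(X')\le-\sigma^2+o(1)$. Finally, (3) gives $\sigma\ge\beta e^{-L-q}=e^{-O(k)}$. $\square$
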